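\documentclass[11pt]{article}
\usepackage[a4paper,width=147mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathbf G}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spinc}{\ensuremath{\text{spin}^c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}

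\title{Commensurability classes of closed hyperbolic manifolds without \spinc{} structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge 6$ with $n\not\equiv 1 \pmod 4$, we prove that a commensurability class of closed arithmetic hyperbolic $n$-manifolds contains an orientable manifold with no \spinc{} structure if and only if it is not one of the trialitarian classes of dimension $7$. All trialitarian manifolds turn out to be spin. For $n\ge 5$ with $n\equiv 1\pmod 4$, we find non-\spinc{} manifolds in every class of simplest type and, when $n\ge 13$, in every quaternionic class that satisfies a local condition. Arithmeticity cannot be dropped: in each dimension $n\ge3$, infinitely many non-arithmetic classes consist entirely of spin manifolds.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $M$ be an orientable manifold, with Stiefel--Whitney classes $w_i(M)$. It is spin when $w_2(M)=0$, and \spinc{} when $w_2(M)$ is the reduction of an integral class. Since $w_3(M)=\Sq^1w_2(M)$, we have
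\[
 M\text{ is spin}\implies M\text{ is \spinc{}}\implies w_3(M)=0 .
\]
By work of Deligne and Sullivan~\cite{DS,Sullivan}, every closed hyperbolic manifold has a finite cover that is spin. We study the opposite question: which closed hyperbolic manifolds are commensurable with an orientable manifold that is not \spinc{}?

Orientable non-spin hyperbolic manifolds were constructed by Long and Reid~\cite{LR} in the cusped case and by Martelli, Riolo and Slavich~\cite{MRS} in the closed case. Reid and Sell~\cite{RS} used cusp sections to find a non-\spinc{} manifold in every commensurability class of cusped arithmetic manifolds of dimension at least $6$. For closed manifolds, Chen~\cite{Chen} proved that in each dimension $n\ge5$ infinitely many classes, all arithmetic of simplest type, contain an orientable manifold with $w_3\ne0$. Bustamante, Reyes and Riolo~\cite{BRR} gave another proof, which also produces infinitely many non-arithmetic classes.

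Arithmetic classes come in three types, recalled in Section~\ref{sec:arith}. Type~I, or simplest type, arises from quadratic forms. Type~II arises from skew-Hermitian forms over quaternion algebras and occurs in odd dimensions. Type~III, or trialitarian type, occurs only in dimension $7$. Our main result replaces ``infinitely many classes'' with a classification.

\begin{thm}\label{thm:main}
Let $n\ge6$ and $n\not\equiv1\pmod4$. A commensurability class of closed arithmetic hyperbolic $n$-manifolds contains an orientable manifold with no \spinc{} structure if and only if it is not trialitarian.
\end{thm}

This follows from the next two statements. A class of type~II comes with a totally real field $k$, a quaternion algebra $D$ over $k$ and a discriminant $\Delta\in k^*/k^{*2}$.

\begin{thm}\label{thm:exist}
Let $n\ge5$. A commensurability class of closed arithmetic hyperbolic $n$-manifolds contains an orientable manifold with $w_3\neq0$ in each of the following cases:
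\begin{enumerate}
 \item[(1)] it is of type I;
 \item[(2)] it is of type II and $n\equiv3\pmod4$;
 \item[(3)] it is of type II, $n\equiv1\pmod4$, $n\ge13$, and no prime of $k$ of norm $\equiv3\pmod 4$ is both ramified in $D$ and inert in $k(\sqrt\Delta)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:spin}
Every trialitarian hyperbolic $7$-manifold is orientable and spin. Every other commensurability class of closed arithmetic hyperbolic manifolds of dimension $n\ge6$ contains an orientable manifold that is not spin.
\end{thm}

Without arithmeticity, the corresponding existence statement fails in every dimension:

\begin{thm}\label{thm:nonarith}
For every $n\ge3$, there are infinitely many commensurability classes of closed non-arithmetic hyperbolic $n$-manifolds all of whose members are orientable and spin.
\end{thm}

The proof of Theorem~\ref{thm:exist} starts from two known ideas. One is to pull back a flat manifold along the Charney--Davis map to a torus~\cite{CD}, as in~\cite{BRR}. The other is to twist the normal bundle of a totally geodesic submanifold by a character, as in~\cite{Chen}. For type~I little else is needed, and case~(1) can also be obtained by adapting the argument of~\cite{Chen}.

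The difficulty lies in type~II. These manifolds have no totally geodesic hypersurfaces, and the separability theorems on which~\cite{Chen} and~\cite{BRR} rely are not known for them. They do contain type~I submanifolds of about half their dimension, obtained by restriction of scalars (compare~\cite{BBKS}). Our main tool, Theorem~\ref{thm:extend}, says that certain cohomology classes dual to hypersurfaces of such a submanifold extend to a finite cover of the ambient manifold. It is proved with theta series, in the spirit of Kudla and Millson~\cite{KM}; nonzero first Betti numbers in type~II go back to~\cite{Li,LM}.

The exceptional classes are found by lifting a lattice to the spin group over a $p$-adic field. For Theorem~\ref{thm:nonarith}, we apply this to the pieces of a Gromov--Piatetski-Shapiro hybrid~\cite{GPS} whose fundamental group is its own commensurator.

We do not settle the \spinc{} problem for type~II classes with $n=5,9$, nor for those with $n\equiv1\pmod4$ that violate the condition in Theorem~\ref{thm:exist}(3).

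\begin{question}
Does Theorem~\ref{thm:main} hold for every $n\ge5$?
\end{question}

\subsection*{Structure of the paper}
Section~\ref{sec:sw} contains two computations with Stiefel--Whitney classes, and Section~\ref{sec:arith} collects what we need about arithmetic lattices. Theorems~\ref{thm:exist} and~\ref{thm:spin} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:nonarith} in Section~\ref{sec:examples}.

\section{Stiefel--Whitney classes}\label{sec:sw}
We use the hyperboloid model $\HH^n\subset\RR^{n,1}$, whose orientation-preserving isometry group is $\SO^+(n,1)$. If $M=\HH^n/\Gamma$, then $TM\oplus\RR$ is the flat bundle given by the action of $\Gamma$ on $\RR^{n,1}$. The manifold $M$ is orientable if $\Gamma<\SO^+(n,1)$, and it is spin if this inclusion lifts to the double cover $\Spin^+(n,1)$.

\begin{lemma}\label{lem:tensor}
Let $\xi=\xi_0\oplus R$ be an orientable vector bundle, with $R$ of even rank $r$, and let $\lambda$ be a line bundle with $w_1(\lambda)=y$. Then $\xi'=\xi_0\oplus(R\otimes\lambda)$ is orientable, and
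\[
 w_2(\xi')+w_2(\xi)=w_1(R)\,y+\tbinom r2y^2,\qquad w_3(\xi')+w_3(\xi)=\Sq^1\big(w_1(R)\,y\big).
\]
\end{lemma}
\begin{proof}
By the splitting principle, $w_1(R\otimes\lambda)=w_1(R)$ and $w_2(R\otimes\lambda)=w_2(R)+(r-1)w_1(R)y+\binom r2y^2$. The Whitney sum formula gives the first identity, and applying $\Sq^1$ gives the second.
\end{proof}

We will evaluate these expressions on three flat manifolds. Let $E\simeq\ZZ_2^d$ be generated by the coordinate reflections $r_1,\dots,r_d$ of $\RR^d$. Define finite-index subgroups $B_d<\ZZ^d\rtimes E$ by
\[
 B_2=\{(t,r_2^{t_1}) : t\in\ZZ^2\},\qquad B_d=\{(t,r_2^{t_1}r_3^{t_2}) : t\in\ZZ^d\}\quad\text{for } d=3,4 .
\]
They are torsion-free: for an element of finite order, one finds in turn $t_1=0$, $t_2=0$, and so on. Let $y_i\in H^1(B_d;\ZZ_2)$ be the homomorphism $t_i \bmod 2$.

\begin{lemma}\label{lem:flat}
If $d=2$, then $y_2^2\ne0$. If $d=3,4$, then $\Sq^1\big((y_1+y_2)y_d\big)\neq0$.
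\end{lemma}
\begin{proof}
The manifold $\RR^d/B_d$ is an iterated circle bundle, and $y_i$ is nonzero on the $i$-th fiber, so $y_1\cdots y_d\ne0$. Each $t_i$ is an integral cocycle, twisted by $y_1$ if $i=2$, by $y_2$ if $i=3$, and untwisted otherwise. The twisted Bockstein of $y_i$ therefore vanishes, that is,
\[
 y_1^2=0,\qquad y_2^2=y_1y_2,\qquad y_3^2=y_2y_3,\qquad y_4^2=0 .
\]
This settles $d=2$. For $d=3,4$ we get $(y_1+y_2)y_d^2=0$, so $\Sq^1((y_1+y_2)y_d)=y_1y_2y_d\ne0$.
\end{proof}

\section{Arithmetic lattices}\label{sec:arith}
\subsection{The three types}
Let $k\subset\RR$ be a totally real number field, and let $\nu_0$ be the place given by the inclusion. For $n\ge4$, every commensurability class of arithmetic hyperbolic $n$-manifolds is represented by the integral points of one of the following groups; see~\cite{BBKS}.

\emph{Type I.} The group is $\mathrm O(f)$, where $f$ is an \emph{admissible} quadratic form over $k$: it has signature $(n,1)$ at $\nu_0$ and is positive definite at the other real places. The manifolds are closed exactly when $k\ne\QQ$.

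\emph{Type II.} Let $D$ be a quaternion division algebra over $k$, split at every real place. Let $V$ be a right $D$-vector space of rank $m$ with a nondegenerate skew-Hermitian form $h$, so that $h(va,wb)=\bar a\,h(v,w)\,b$ and $h(w,v)=-\overline{h(v,w)}$. For a real place $\nu$, choose an idempotent $\eps_\nu$ of rank one in $D_\nu\simeq M_2(\RR)$. On the $2m$-dimensional space $X_\nu=V_\nu\eps_\nu$, the form $h$ takes values in the line $\bar\eps_\nu D_\nu\eps_\nu$ of pure quaternions. It thus defines a symmetric bilinear form $Q_\nu$, up to a scalar, which is preserved by $\mathrm U(h)$. We call $V$ \emph{admissible} if the scalars can be chosen so that $Q_{\nu_0}$ has signature $(2m-1,1)$ and the other $Q_\nu$ are positive definite. This does not depend on the idempotents. The group is then $\mathrm U(h)$, acting on $X_{\nu_0}=\RR^{n,1}$ with $n=2m-1$.

An admissible $h$ is anisotropic, since an isotropic vector would give a totally isotropic plane in $\RR^{n,1}$. The \emph{discriminant} of a skew-Hermitian space with orthogonal basis $(e_s)$ is $\Delta=\prod_sh(e_s,e_s)^2\in k^*/k^{*2}$.

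\emph{Type III.} The group is an adjoint $k$-group $\GG$ of type $D_4$, with $\GG(k_{\nu_0})=\SO^+(7,1)$ and compact at the other real places, such that $\mathrm{Gal}(\bar k/k)$ permutes the three outer nodes of the Dynkin diagram transitively.

In all cases, an isometry that induces a $k$-automorphism of the group commensurates its arithmetic subgroups.

\subsection{Congruence subgroups and hypersurfaces}
The arguments in this subsection are variants of those of Millson and Raghunathan~\cite{MR} and of Charney and Davis~\cite{CD}.

Let $K\neq\QQ$ be totally real, and let $q(v)=\langle v,v\rangle$ be an admissible form on $K^{d+1}$, $d\ge2$, with standard basis $e_0,\dots,e_d$. Let $\Gamma(q,N)$ be the group of matrices in $\mathrm O(q,\OO_K)$ congruent to the identity modulo $N$. If $q(e_i)>0$, put
\[
 S_i=\{v\in e_i+N\OO_K^{d+1} : q(v)=q(e_i)\}.
\]
The hyperplanes $v^\perp$, $v\in S_i$, form a locally finite family in $\HH^d$, because the vectors whose hyperplanes meet a given compact set are bounded at every real place.

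\begin{lemma}\label{lem:deep}
Given $C>0$, there is a multiple $N_0$ of $3$ such that, for every multiple $N$ of $N_0$:
\begin{enumerate}
 \item[(1)] $\Gamma(q,N)$ is a torsion-free cocompact lattice in $\SO^+(d,1)$;
 \item[(2)] if $v\in S_i$ and $w\in S_j$, and either $v^\perp$ meets $w^\perp$ or $|\langle v,w\rangle|\le C$, then $\langle v,w\rangle=\langle e_i,e_j\rangle$. If moreover $i=j$, then $v=w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $3\mid N$, the group is torsion-free and its elements have determinant $1$. It is cocompact because $K\ne\QQ$. It remains to see that it preserves the upper sheet, for which it suffices that its spinor norms be trivial. The spinor norms of the finitely generated group $\SO(q,\OO_K)$ form a finite subgroup of $K^*/K^{*2}$. For each nontrivial element of this subgroup, choose an odd prime $\mathfrak p$ at which it is not a square, and take $N_0$ divisible by all these primes. An element congruent to the identity modulo $\mathfrak p$ lies in a pro-$p$ subgroup of $\SO(q,K_{\mathfrak p})$. It is therefore a square there, and its local spinor norm is trivial.

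(2) We may scale $q$ so that its Gram matrix is integral. The number $\langle v,w\rangle-\langle e_i,e_j\rangle$ lies in $N\OO_K$. By the hypothesis and the Cauchy--Schwarz inequality, all its conjugates are bounded independently of $N$. So it vanishes when $N$ is large. If $i=j$, then $q(v-w)=0$, and $q$ is anisotropic.
\end{proof}

Let $S$ be a set of vectors of equal positive norm whose hyperplanes are locally finite, and let $\Lambda$ be a group of isometries preserving $S$. The \emph{crossing homomorphism} $\Lambda\to\ZZ$ of $S$ counts with signs the hyperplanes crossed by a path from a point $z$ to $\gamma z$. It is given by
\begin{equation}\label{eq:cross}
 \gamma\longmapsto\sum_{v\in S}\big[\eta(\langle v,\gamma z\rangle)-\eta(\langle v,z\rangle)\big]
\end{equation}
for any function $\eta$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Indeed, this is clear for a step function, and for two choices $\eta,\eta'$ the finite sum $\sum_v(\eta-\eta')(\langle v,z\rangle)$ is a $\Lambda$-invariant function of $z$.

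Now let $q=\diag(a_0,\dots,a_d)$, with $a_s\in\OO_K$ and $a_0<0$. We regard $E$ as the subgroup of $\mathrm O(q,K)$ that changes the signs of $e_1,\dots,e_d$.

\begin{prop}\label{prop:torus}
For a suitable $N$, there is a torsion-free cocompact lattice $\Lambda<\Gamma(q,3)\cap\SO^+(d,1)$, normalized by $E$ and preserving the cosets $e_i+N\OO_K^{d+1}$ for $1\le i\le d$, with the following property. The crossing homomorphisms $x_i$ of the sets $S_i$ define an $E$-equivariant surjection $x=(x_1,\dots,x_d)\colon\Lambda\to\ZZ^d$, and the induced map $\HH^d/\Lambda\to\RR^d/\ZZ^d$ has degree $\pm1$.
\end{prop}
\begin{proof}
Take $N_0$ from Lemma~\ref{lem:deep}, and let $N=aN_0$, where the integer $a>0$ is divisible by all the $a_s$. Put
\[
 \Lambda=\{\gamma\in\SO(q,K) : \gamma e_i\in e_i+N\OO_K^{d+1}\text{ for }1\le i\le d\}.
\]
For $\gamma\in\SO(q,K)$, the entry $\gamma_{s0}$ equals $a_0/a_s$ times its cofactor, and this cofactor involves only the columns $1,\dots,d$. Hence $\Lambda\subset\Gamma(q,N_0)$. So $\Lambda$ is the stabilizer of the $d$ cosets in $\Gamma(q,N_0)$, a finite-index subgroup normalized by $E$. The map $x$ is equivariant because $r_iS_i=-S_i$ and $r_jS_i=S_i$ for $j\ne i$.

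By Lemma~\ref{lem:deep}(2), the hyperplanes of $S_i$ are disjoint, and project to a cooriented hypersurface $\Sigma_i\subset\HH^d/\Lambda$ dual to $x_i$. Suppose that the hyperplanes of $v_1\in S_1,\dots,v_d\in S_d$ have a common point. By the same lemma the $v_i$ are orthogonal. By Witt's theorem, some $\gamma\in\SO(q,K)$ sends each $e_i$ to $v_i$, and $\gamma\in\Lambda$ by definition. Thus $\Sigma_1,\dots,\Sigma_d$ meet transversely in a single point. The degree is therefore $\pm1$, which implies that $x$ is onto.
\end{proof}

\section{The main theorem}\label{sec:main}
\subsection{A twisting criterion}
Let $\Lambda$, $E$ and $x$ be as in Proposition~\ref{prop:torus}.

\begin{defin}
Suppose that $\Lambda$ is embedded in a lattice $\Gamma_0$. A homomorphism $\Lambda\to\CC$ is \emph{extendable} if it extends to a finite-index subgroup of $\Gamma_0$ containing $\Lambda$.
\end{defin}

The extendable homomorphisms form a linear subspace of the finite-dimensional space $\Hom(\Lambda,\CC)$. In particular, \emph{a pointwise limit of extendable homomorphisms is extendable}.

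\begin{prop}\label{prop:twist}
Let $\Gamma_0<\SO^+(n,1)$ be a torsion-free cocompact lattice. Suppose that $(\Lambda\rtimes E)\times\langle g\rangle$, with $g$ of finite order, is embedded in the commensurator of $\Gamma_0$ in $\SO^+(n,1)$, in such a way that $\Lambda<\Gamma_0$ and $x_1,\dots,x_d$ are extendable. Let $R\subset\RR^{n,1}$ be the $(-1)$-eigenspace of $g$.
\begin{enumerate}
 \item[(a)] If $d=2$, $g^2=1$, and $R$ is a plane on which $\Lambda\rtimes E$ acts trivially, then $\HH^n/\Gamma_0$ is commensurable with an orientable manifold with $w_2\ne0$.
\end{enumerate}
Suppose instead that each element of $\Lambda\rtimes E$ has the same determinant on $R$ as on $K^{d+1}$. Then $\HH^n/\Gamma_0$ is commensurable with an orientable manifold with $w_3\ne0$ in both of the following cases:
\begin{enumerate}
 \item[(b)] $d=3$ and $g^2=1$;
 \item[(c)] $d=4$ and $\RR^{n,1}=\ker(g-1)\oplus R\oplus P$, where $P$ is a plane on which $g$ is a rotation and $\Lambda\rtimes E$ acts trivially.
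\end{enumerate}
\end{prop}
\begin{proof}
Let $F=E\times\langle g\rangle$ act on $\ZZ^d$, with $g$ acting trivially. By linear algebra, $x$ extends to a homomorphism $\chi\colon\Gamma_1\to\QQ^d$, for some finite-index subgroup $\Gamma_1<\Gamma_0$ containing $\Lambda$. After intersecting the $F$-conjugates of $\Gamma_1$ and averaging $\chi$, we may assume that $F$ normalizes $\Gamma_1$ and that $\chi$ is equivariant. After replacing $\Gamma_1$ with $\chi^{-1}(\ZZ^d)$, we may also assume that $\chi$ is integral. None of these steps changes the restriction to $\Lambda$. We obtain a homomorphism with torsion-free kernel
\[
 \hat\chi\colon\Gamma_1\rtimes F\longrightarrow\ZZ^d\rtimes F .
\]
The target contains the torsion-free finite-index subgroups
\[
 B=B_d\qquad\text{and}\qquad B'=\{(t,e\,g^{t_d}) : (t,e)\in B_d\}.
\]
Here $B'$ is a subgroup because either $g^2=1$, or $d=4$ and $t_4\colon B_4\to\ZZ$ is a homomorphism. Hence $M=\HH^n/\hat\chi^{-1}(B)$ and $M'=\HH^n/\hat\chi^{-1}(B')$ are orientable manifolds commensurable with $\HH^n/\Gamma_0$. We show that one of them is as required.

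Let $\Pi$ be the preimage of $B$ in $\Lambda\rtimes E$, and let $Y=\HH^d/\Pi$. The map $Y\to\RR^d/B$ has odd degree, since over the common cover $\RR^d/(B\cap\ZZ^d)$ it has the same pullback as the map in Proposition~\ref{prop:torus}. It is therefore injective on mod $2$ cohomology, and Lemma~\ref{lem:flat} holds in $H^*(Y;\ZZ_2)$.

The homomorphisms $\gamma\mapsto\gamma$ and $\gamma\mapsto\gamma g^{t_d(\gamma)}$ on $\Pi$ induce maps $Y\to M$ and $Y\to M'$. Let $\xi$ and $\xi'$ be the pullbacks of $TM\oplus\RR$ and $TM'\oplus\RR$. The space $R$ has even dimension because $\det g=1$, and it defines a summand of $\xi$. The bundle $\xi'$ is obtained by tensoring this summand with the line bundle of $y_d$. In case~(c), the summand $P$ is also replaced by an oriented plane bundle pulled back from a circle, but such a bundle is again trivial.

We can now apply Lemma~\ref{lem:tensor}. In case~(a), it gives $w_2(\xi)+w_2(\xi')=y_2^2\ne0$. In cases~(b) and~(c), we have $w_1(R)=y_1+y_2$, so
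\[
 w_3(\xi)+w_3(\xi')=\Sq^1\big((y_1+y_2)y_d\big)\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(1)]
Write the defining form as $f=\diag(a_0,\dots,a_n)$, with $a_s\in\OO_k$ and $a_0<0$. Take $K=k$, $d=3$, $q=\diag(a_0,\dots,a_3)$ and $\Gamma_0=\Gamma(f,3)\cap\SO^+(n,1)$. Let $\gamma\in\Lambda\rtimes E$ multiply $e_4$ by $\det\gamma$ and fix $e_5,\dots,e_n$, and let $g$ change the signs of $e_4$ and $e_5$. To apply Proposition~\ref{prop:twist}(b), we only need to show that $x_i$ is extendable. The sets
\[
 \{v\in e_i+N\OO_k^{n+1} : f(v)=a_i,\ v_4\equiv\dots\equiv v_n\equiv0 \bmod l!\}
\]
decrease to $S_i$ as $l\to\infty$. Each is preserved by a finite-index subgroup of $\Gamma_0$ containing $\Lambda$, and their crossing homomorphisms converge to $x_i$ on $\Lambda$.
\end{proof}

\subsection{Quadratic spaces inside skew-Hermitian spaces}\label{sec:jbasis}
Let $k$ and $D$ be as in the definition of type~II. We write $(a,b)$ for the quaternion algebra over $k$ with parameters $a,b$.

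\begin{lemma}\label{lem:mu}
Given $\Delta\in k^*$, there is a totally positive $\mu\in k$ such that $(\Delta,\mu)$ is split and $\mu=j^2$ for a pure quaternion $j\in D$. If no prime of norm $\equiv3\pmod4$ is both ramified in $D$ and inert in $k(\sqrt\Delta)$, we can arrange that $-\mu$ is also the square of a pure quaternion.
\end{lemma}
\begin{proof}
An element of $k^*$ is the square of a pure quaternion if it is a non-square at every prime $\mathfrak p$ ramified in $D$. We look for $\mu$ of the form $\alpha^2-\Delta\beta^2$. By weak approximation, it suffices to treat each such $\mathfrak p$ separately.

The nonzero values of $\alpha^2-\Delta\beta^2$ form a subgroup $\mathcal N<k_{\mathfrak p}^*$ of index at most $2$, whereas $k_{\mathfrak p}^{*2}$ has index at least $4$. This proves the first claim. For the second, suppose that $\mathcal N\subset\pm k_{\mathfrak p}^{*2}$. Comparing indices, $\mathfrak p$ is odd, $-1$ is not a square in $k_{\mathfrak p}$, and $\mathcal N=\pm k_{\mathfrak p}^{*2}$ is the group of elements of even valuation. So $\mathfrak p$ has norm $\equiv3\pmod4$ and is inert in $k(\sqrt\Delta)$.
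\end{proof}

Fix a pure quaternion $j$ with $\mu=j^2$ totally positive. A \emph{$j$-basis} of a skew-Hermitian space is an orthogonal basis $(e_s)$ such that every $h(e_s,e_s)$ anticommutes with $j$.

\begin{lemma}\label{lem:jbasis}
An anisotropic skew-Hermitian space of even rank $m$ and discriminant $\Delta$ has a $j$-basis if $(\Delta,\mu)$ is split.
\end{lemma}
\begin{proof}
The pure quaternion $h(v,v)$ anticommutes with $j$ exactly when $\Trd(j\,h(v,v))=0$. On a space $W$ of rank at least $2$, this is a quadratic equation over $k$ in at least $8$ variables. At a real place $\nu$ it is satisfied on $W_\nu\eps$, for $\eps$ a nontrivial idempotent of $k_\nu[j]$. By the Hasse--Minkowski theorem, it has a nonzero solution. Passing repeatedly to orthogonal complements, we find an orthogonal basis in which all vectors but the last, say $e$, satisfy the condition. For each of these vectors we have $(h(e_s,e_s)^2,\mu)\simeq D$.

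Let $b=h(e,e)$. Since $m-1$ is odd and $(\Delta,\mu)$ is split, we get $(b^2,\mu)\simeq D$. So $b^2$ is also the square of some $b'$ anticommuting with $j$. By the Skolem--Noether theorem, $b'=c^{-1}bc$ for some $c\in D^*$. Then $h(ec,ec)=\Nrd(c)\,b'$, and we replace $e$ with $ec$.
\end{proof}

Suppose that $V$ is admissible of rank $m\ge4$ and has a $j$-basis $e_0,\dots,e_{m-1}$. Let $K=k(j)$, a totally real field. Choose $u\neq0$ anticommuting with $j$, and write $h(e_s,e_s)=ua_s$ with $a_s\in K$. Then
\[
 V=V_0\oplus V_1,\qquad V_0=\bigoplus_se_sK,\qquad V_1=V_0u .
\]
On $V_0$ we have $h(v,w)=u\langle v,w\rangle$, where $\langle\,,\rangle$ is the bilinear form of $q=\diag(a_0,\dots,a_{m-1})$. Extending $D$-linearly, we get an inclusion $\mathrm O(q,K)<\mathrm U(h)$.

Choose each $\eps_\nu$ in $K\otimes_kk_\nu\simeq\RR\times\RR$. Since $u\eps_\nu=\bar\eps_\nu u$, there is an orthogonal decomposition
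\begin{equation}\label{eq:split}
 X_\nu=V_{0,\nu}\eps_\nu\oplus V_{1,\nu}\eps_\nu=V_{0,\nu}\eps_\nu\oplus V_{0,\nu}\bar\eps_\nu u .
\end{equation}
The summands are the standard representations of $\mathrm O(q,K)$ at the two places of $K$ above $\nu$, and $Q_\nu$ restricts to a nonzero multiple of $q$ on each. So $q$ is Lorentzian, up to sign, at one place of $K$ and definite at all the others. We use this place to embed $K$ in $\RR$, and choose $\eps_{\nu_0}$ so that it corresponds to the first summand. After multiplying $u$ by an element of $K^*$ and reordering the basis, we may assume that $q$ is admissible, with $a_s\in\OO_K$ and $a_0<0$.

For $2\le d<m$, let $\Lambda$, $N$, $S_i$ and $x_i$ be given by Proposition~\ref{prop:torus} for the form $\diag(a_0,\dots,a_d)$. We let $\Lambda\rtimes E$ fix $e_{d+1},\dots,e_{m-1}$. Choose an order $\OO_D\supset\OO_K$ of $D$. Let $\Gamma_0<\mathrm U(h)\cap\SO^+(n,1)$ consist of the elements that preserve $\bigoplus_se_s\OO_D$ and act trivially on it modulo $3$. This is a torsion-free cocompact lattice containing $\Lambda$.

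\subsection{Extending hypersurface classes}
\begin{thm}\label{thm:extend}
In the setting just described, the homomorphisms $x_1,\dots,x_d$ are extendable.
\end{thm}

Formula~\eqref{eq:cross} evaluates a sum of Dirac masses on a test function. We will replace this sum with a distribution that is invariant under a finite-index subgroup of $\Gamma_0$.

The group $\mathrm U(h)$ preserves the symplectic form $\omega=\mathrm{tr}_{k/\QQ}\circ\Trd\circ\, h$ on the $\QQ$-vector space $V$. The subspaces $V_0$ and $V_1$ are Lagrangian, because on each of them $h$ takes values in $uK$. Let a subscript $\RR$ denote $\otimes_\QQ\RR$, and put $\eps=(\eps_\nu)_\nu$. Then
\[
 X=V_\RR\,\eps=\bigoplus_\nu X_\nu\qquad\text{and}\qquad X'=V_\RR\,\bar\eps
\]
are complementary Lagrangians in $V_\RR$, both invariant under $\mathrm U(h)$. The invariant form $Q=\bigoplus_\nu Q_\nu$ on $X$ is Lorentzian, and it is positive definite on $X_1=V_{1,\RR}\,\eps$.

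The Schr\"odinger representation on the Schwartz space $\mathcal S(X)$ is given by
\[
 (\sigma(p+p')\varphi)(y)=e^{2\pi \mathrm i\,\omega(y+p/2,\,p')}\varphi(y+p)\qquad(p\in X,\ p'\in X'),
\]
and satisfies $\sigma(w)\sigma(w')=e^{\pi \mathrm i\,\omega(w,w')}\sigma(w+w')$. We let $\gamma\in\mathrm U(h)$ act by $\gamma\varphi=\varphi\circ\gamma^{-1}$, so that $\gamma\sigma(w)\gamma^{-1}=\sigma(\gamma w)$. Since $\gamma$ has determinant $\pm1$ on $X$, this operator agrees, up to a fourth root of unity, with the action of a metaplectic lift of $\gamma$ in the Weil representation.

The partial Fourier transform
\[
 \hat\varphi(v)=\int_{X_1}(\sigma(v)\varphi)(y)\,dy=\int_{X_1}\varphi(v\eps+y)\,e^{2\pi \mathrm i\,\omega(y,v)}\,dy\qquad(v\in V_{0,\RR})
\]
is an isomorphism $\mathcal S(X)\to\mathcal S(V_{0,\RR})$. It carries $\sigma$ to the Schr\"odinger model of the rational splitting $V_0\oplus V_1$, in which $V_{0,\RR}$ acts by translations and $V_{1,\RR}$ by multiplication by characters. If $A\subset V_0$ is a finite union of cosets of a $\ZZ$-lattice, we define a tempered distribution on $X$ by
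\[
 \Theta_A(\varphi)=\sum_{v\in A}\hat\varphi(v).
\]

We use the classical transformation law of theta functions, in the following form~\cite{Weil,LV}. Let $L\subset V_0$ be a $\ZZ$-lattice, let $L^*\subset V_1$ be its dual under $\omega$, and put $\mathcal L=L\oplus L^*$. If an element of $\mathrm{Sp}(\mathcal L)$ acts trivially on $\mathcal L/2\mathcal L$, then its metaplectic lifts multiply $\Theta_L$ by an eighth root of unity.

\begin{lemma}\label{lem:theta}
The stabilizer $\Gamma_A$ of $\Theta_A$ in $\Gamma_0$ has finite index. If $\Lambda$ preserves $A$, then $\Lambda<\Gamma_A$.
\end{lemma}
\begin{proof}
For the first claim we may assume that $A=c+L$, so that $\Theta_A=\Theta_L\circ\sigma(c)$. Choose an even integer $l>0$ with $lc\in2L$. The elements $\gamma\in\Gamma_0$ that preserve $\mathcal L$, act trivially on $\mathcal L/2\mathcal L$ and preserve $c+l\mathcal L$ form a finite-index subgroup. For such a $\gamma$, write $\gamma^{-1}c=w+c$ with $w\in l\mathcal L$. Then $\sigma(w+c)=\sigma(w)\sigma(c)$ and $\Theta_L\circ\sigma(w)=\Theta_L$. Hence
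\[
 \Theta_A\circ\gamma=\Theta_L\circ\gamma\circ\sigma(w+c)=\zeta(\gamma)\,\Theta_A,\qquad\text{with }\zeta(\gamma)^8=1 .
\]
The kernel of the character $\zeta$ has finite index and fixes $\Theta_A$.

An element $\gamma\in\Lambda$ preserves $V_0$, $X_1$ and the measure on $X_1$. So $\widehat{\gamma\varphi}=\hat\varphi\circ\gamma^{-1}$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
Let $\eta$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $z\in\HH^n\subset X_{\nu_0}$, define a function on $X$ by
\[
 \psi_z(y)=e^{-\pi Q(y,y)}\,\eta(Q(y,z)).
\]
We claim that $\psi_z-\psi_{z'}\in\mathcal S(X)$ for all $z,z'$. If $y$ is in the support of this difference, then $|Q(y,z'')|\le1$ for some $z''$ on the geodesic segment $[z,z']$. The forms $Q(y,y)+2Q(y,z'')^2$ are positive definite, uniformly for $z''$ on the segment. So on the support we have $Q(y,y)\ge c|y|^2-2$ for some $c>0$, and the claim follows.

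Fix $z$. Since $\gamma\psi_z=\psi_{\gamma z}$, we have $\psi_{\gamma\gamma'z}-\psi_z=\gamma(\psi_{\gamma'z}-\psi_z)+(\psi_{\gamma z}-\psi_z)$. Therefore
\[
 \chi_A\colon\Gamma_A\to\CC,\qquad\chi_A(\gamma)=\Theta_A(\psi_{\gamma z}-\psi_z)
\]
is a homomorphism.

Choose $z$ in the subspace $\HH^d\subset V_{0,\nu_0}\eps_{\nu_0}$ determined by $e_0,\dots,e_d$, and let $\gamma\in\Lambda$. Then $z$ and $\gamma z$ are orthogonal to $X_1$, so the factors involving $\eta$ come out of the integral over $X_1$. If $\Lambda$ preserves $A$, we obtain the absolutely convergent series
\begin{equation}\label{eq:series}
 \chi_A(\gamma)=\sum_{v\in A}\rho(v)\big[\eta(Q(v\eps,\gamma z))-\eta(Q(v\eps,z))\big],
\end{equation}
where
\[
 \rho(v)=e^{-\pi Q(v\eps,v\eps)}\int_{X_1}e^{-\pi Q(y,y)}\,e^{2\pi \mathrm i\,\omega(y,v)}\,dy .
\]
The integral is the Fourier transform of a Gaussian, so $\rho>0$. Moreover, $\rho$ is invariant under $\mathrm O(q,K)$. By Witt's theorem, it is constant on $S_i$.

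Finally, consider the sets
\[
 A_l=\{v\in e_i+N\OO_K^m : q(v)\equiv a_i\ \text{and}\ v_{d+1}\equiv\dots\equiv v_{m-1}\equiv0\bmod l!\}.
\]
Each is a $\Lambda$-invariant finite union of cosets of a lattice, so the restriction of $\chi_{A_l}$ to $\Lambda$ is extendable by Lemma~\ref{lem:theta}. The sets $A_l$ decrease to $S_i$. By dominated convergence in~\eqref{eq:series} and by formula~\eqref{eq:cross}, these restrictions converge pointwise to $\rho(e_i)\,x_i$. Hence $x_i$ is extendable.
\end{proof}

\subsection{Lattices of type II}
We now supply the element $g$ of Proposition~\ref{prop:twist}. In the setting of Section~\ref{sec:jbasis}, let $J$ be the $D$-linear map $e_s\mapsto e_sj$. It multiplies $h$ by $\mu$, so it induces a $k$-automorphism of $\mathrm U(h)$, and it commutes with $\mathrm O(q,K)$. Let $\sqrt\mu$ denote the image of $j$ under $K\subset\RR$. Then $J/\sqrt\mu$ acts as $1$ on the first summand of~\eqref{eq:split} at $\nu_0$, and as $-1$ on the second summand $R$, which is positive definite of dimension $m$.

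An element of $\Lambda\rtimes E$ has the same determinant $\pm1$ on each of the two summands as on $K^{d+1}$. In particular, $\Lambda\rtimes E<\SO^+(n,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}(2)]
Here $m\ge4$ is even. By Lemmas~\ref{lem:mu} and~\ref{lem:jbasis}, $V$ has a $j$-basis for some $j$. Take $d=3$ and $g=J/\sqrt\mu$, which lies in $\SO^+(n,1)$ because $m$ is even. By Theorem~\ref{thm:extend}, Proposition~\ref{prop:twist}(b) applies.
\end{proof}

For odd $m$ we need a variant of Theorem~\ref{thm:extend}. Call a $D$-line $\ell\subset V$ \emph{definite} if the corresponding plane $P\subset\RR^{n,1}$ is positive definite. Its orthogonal complement $\ell^\perp$ is then admissible.

\begin{lemma}\label{lem:odd}
Let $V$ be admissible of rank $m\ge5$, and let $\ell$ be a definite line such that $\ell^\perp$ has a $j$-basis. Let $\Lambda$ be associated with this basis as in Section~\ref{sec:jbasis}, acting trivially on $\ell$. Define $\Gamma_0<\mathrm U(h)$ as before, using this basis together with a generator of $\ell$. Then $x_1,\dots,x_d$ are extendable in $\Gamma_0$.
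\end{lemma}
\begin{proof}
Let $V^+$ be the orthogonal sum of $V$ and a second copy of $\ell$; it is admissible. The space $\ell\oplus\ell$ is anisotropic and has trivial discriminant. By Lemma~\ref{lem:jbasis}, the $j$-basis of $\ell^\perp$ therefore extends to a $j$-basis of $V^+$. Apply Theorem~\ref{thm:extend} to $V^+$, and restrict the resulting extensions to their intersections with $\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(3)]
Here $m\ge7$ is odd. Choose $\mu$ by Lemma~\ref{lem:mu}, together with pure quaternions $j,b$ such that $j^2=\mu$ and $b^2=-\mu$. Write $D=k(b)\oplus b'k(b)$, with $b'$ anticommuting with $b$. The second component of $h(v,v)$ is a quadratic form in $2m$ variables over the totally imaginary field $k(b)$. By the Hasse--Minkowski theorem it has a zero $e\ne0$, and then $h(e,e)\in k^*b$.

On the line $\ell=eD$, the $D$-linear map $J'\colon e\mapsto eb$ multiplies $h$ by $\mu$ and has square $-\mu$. So $J'/\sqrt\mu$ is an isometry of the plane $P$ with square $-1$. It follows that $\ell$ is definite and that $J'/\sqrt\mu$ is a rotation by a right angle.

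The space $\ell^\perp$ has even rank $m-1\ge6$ and discriminant $-\mu\Delta$. The algebra $(-\mu\Delta,\mu)\simeq(\Delta,\mu)$ is split, so $\ell^\perp$ has a $j$-basis. Take $d=4$ and $g=(J\oplus J')/\sqrt\mu$. This is an element of order $4$ in $\SO^+(n,1)$, and it commensurates $\Gamma_0$ because $J\oplus J'$ is a similitude of $h$. By Lemma~\ref{lem:odd}, Proposition~\ref{prop:twist}(c) applies.
\end{proof}

\subsection{Trialitarian lattices}
The first part of the next proof uses an abstract embedding of a $p$-adic field in $\CC$, a device in the spirit of~\cite{DS}.

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Let $\GG$ be of type~III. The Galois group acts on the three outer nodes of the Dynkin diagram through the full symmetric group: the action is transitive, and complex conjugation at $\nu_0$ is a transposition because $\SO(7,1)$ is an outer form. So no nontrivial diagram automorphism commutes with the Galois action, and $\mathrm{Aut}(\GG)(k)=\GG(k)$. An isometry commensurating an arithmetic subgroup induces a $k$-automorphism of $\GG$, by Zariski density. Hence the fundamental group of any manifold in the class is conjugate into $\GG(k)<\SO^+(7,1)$. It suffices to lift this inclusion to $\Spin^+(7,1)$.

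Let $\widetilde\GG$ be the simply connected cover of $\GG$. Its center $Z$ is a Klein four-group, whose nontrivial elements are permuted by the Galois group in the same way as the outer nodes. By Chebotarev's theorem, there is an odd unramified prime $\mathfrak p$ whose Frobenius permutes them cyclically. Then $H^0(k_{\mathfrak p},Z)=0$. Since $Z$ is isomorphic to its Cartier dual, local duality gives $H^2(k_{\mathfrak p},Z)=0$. As $\mathfrak p$ is odd, we have $|H^1|=|H^0|\,|H^2|$, so $H^1(k_{\mathfrak p},Z)=0$ as well; see~\cite[II.5]{Serre} for both facts. It follows that
\[
 \widetilde\GG(k_{\mathfrak p})\longrightarrow\GG(k_{\mathfrak p})
\]
is an isomorphism.

Choose a field embedding $k_{\mathfrak p}\hookrightarrow\CC$ extending $k\subset\RR$. The composition
\[
 \GG(k)\hookrightarrow\GG(k_{\mathfrak p})\simeq\widetilde\GG(k_{\mathfrak p})\hookrightarrow\widetilde\GG(\CC)
\]
lifts the inclusion $\GG(k)<\GG(\CC)$. Its image lies in the preimage of $\SO^+(7,1)$, which is $\Spin^+(7,1)\cdot Z(\CC)\simeq\Spin^+(7,1)\times\ZZ_2$. Projecting to the first factor gives the desired lift.

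For the second statement, Theorem~\ref{thm:exist} leaves only the classes of type~II with $m\ge5$ odd. Choose a definite line $\ell$, which exists because $V$ is dense in $V_{\nu_0}$. By Lemmas~\ref{lem:mu} and~\ref{lem:jbasis}, applied to $\ell^\perp$, this space has a $j$-basis for some $j$. Take $d=2$, and let $g\in\mathrm U(h)$ act as $-1$ on $\ell$ and as $1$ on $\ell^\perp$. By Lemma~\ref{lem:odd}, Proposition~\ref{prop:twist}(a) applies.
\end{proof}

If $n\not\equiv1\pmod 4$, then type~II occurs only for $n\equiv3\pmod4$. Hence Theorems~\ref{thm:exist} and~\ref{thm:spin} imply Theorem~\ref{thm:main}.

\section{Non-arithmetic examples}\label{sec:examples}
To prove Theorem~\ref{thm:nonarith}, we construct a closed spin hyperbolic manifold $M$ whose fundamental group is its own commensurator. Every manifold commensurable with $M$ then covers $M$, and is therefore spin.

We use two facts from~\cite[\S1.6 and \S2.6]{GPS}. Two arithmetic lattices with Zariski-dense intersection are commensurable. Two admissible forms over the same field give commensurable manifolds only if they are similar.

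\subsection{The construction}
Fix $n\ge3$, a totally real field $k\ne\QQ$ and an admissible form $f$ over $k$ in $n+1$ variables. By density of rational vectors, we can choose a basis $e_0,\dots,e_n$ of vectors of positive norm whose hyperplanes $H_i=e_i^\perp$ bound half-spaces at positive distance from one another. In particular, $\langle e_i,e_j\rangle\ne0$ for all $i,j$. Congruence subgroups will be taken with respect to this basis.

Let $f_i$ be the form obtained from the orthogonal splitting $f=f|_{e_i^\perp}\oplus f|_{ke_i}$ by multiplying the second summand by a totally positive $c_i\in k$. We choose the $c_i$ so that $f,f_0,\dots,f_n$ are pairwise non-similar, as follows.

Take distinct odd primes $\mathfrak p_0,\dots,\mathfrak p_n$ at which all the summands above are unimodular. If $n$ is even, we also ask that the signed discriminant of $f|_{e_i^\perp}$ be a non-square at $\mathfrak p_i$. This is possible because that discriminant takes both signs at the real places. Let $c_i$ have valuation $1$ at $\mathfrak p_i$ and $0$ at the other $\mathfrak p_j$. Then both residue forms of $f_i$ at $\mathfrak p_i$ are nonzero in the Witt group of the residue field. So $f_i$ is not similar to a unimodular form at $\mathfrak p_i$, whereas the other forms are unimodular there.

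Let $N$ be large and divisible enough for Lemma~\ref{lem:deep} to apply to all these forms, with $C=\max|\langle e_i,e_j\rangle|$. Put
\[
 \Gamma=\Gamma(f,N),\qquad W=\HH^n/\Gamma,\qquad W_i=\HH^n/\Gamma(f_i,N).
\]
By that lemma, the hyperplanes in $\mathcal H=\bigcup_i\Gamma H_i$ are pairwise disjoint, and they project to disjoint two-sided hypersurfaces $\Sigma_0,\dots,\Sigma_n\subset W$. For large $N$, a fixed ball meeting all the $H_i$ meets no other member of $\mathcal H$. Then $H_0,\dots,H_n$ all lie in the boundary of one complementary region $U$ of $\mathcal H$.

A matrix fixing $e_i$ preserves $f$ if and only if it preserves $f_i$. So $H_i$ has the same stabilizer in $\Gamma$ as in $\Gamma(f_i,N)$, and $\Sigma_i$ is also a two-sided embedded hypersurface of $W_i$. For every $i$, cut $W$ and $W_i$ along $\Sigma_i$, and glue each side of $\Sigma_i$ in $W$ to the opposite side in $W_i$. Let $M$ be the component of the result that contains the image of $U$. It is a closed hyperbolic manifold.

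\begin{lemma}\label{lem:hybridspin}
The manifold $M$ is orientable and spin.
\end{lemma}
\begin{proof}
Fix a prime $\mathfrak p$ above $3$ and an embedding $k_{\mathfrak p}\hookrightarrow\CC$ extending $k\subset\RR$. The closure of $\Gamma$ in $\SO(f,k_{\mathfrak p})$ is a pro-$3$ group. It thus has trivial spinor norm and a unique continuous lift to $\Spin(f,k_{\mathfrak p})$. Mapping this lift into $\Spin(f,\CC)$, we get a lift of $\Gamma$ to $\Spin^+(n,1)$, that is, a spin structure on $W$. The same applies to each $W_i$.

By uniqueness, the lifts for $W$ and $W_i$ both restrict on $\pi_1\Sigma_i$ to the analogous lift into $\Spin(f|_{e_i^\perp},k_{\mathfrak p})$. So the two spin structures are isomorphic on a collar of $\Sigma_i$, and they can be glued.
\end{proof}

\subsection{The commensurator}
The universal cover of $M$ is tiled by convex \emph{regions}, each of which covers a piece of one of $W,W_0,\dots,W_n$. We call this manifold the \emph{color} of the region; adjacent regions have different colors. The stabilizer of a region in $\pi_1M$ lies in a conjugate of the arithmetic lattice of its color. We normalize the cover so that $U$ is a region, with the same stabilizer in $\pi_1M$ as in $\Gamma$.

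The next lemma is a version of an argument of~\cite{GPS}, also used by Raimbault~\cite{Raimbault} and by Gelander and Levit~\cite{GL}.

\begin{lemma}\label{lem:regions}
An isometry $\alpha$ commensurating $\pi_1M$ permutes the regions and preserves their colors.
\end{lemma}
\begin{proof}
Let $T,T'$ be closed regions such that $I=T\cap\alpha T'$ has nonempty interior. Such intersections form a locally finite family, invariant under the cocompact lattice $\pi_1M\cap\alpha(\pi_1M)\alpha^{-1}$. So the stabilizer $\Xi$ of $I$ in this lattice acts cocompactly on $I$, and its limit set is the set of ideal points of $I$.

Each point of $I$ lies on at most two bounding hyperplanes. As $n\ge3$, all extreme points of the closure of $I$ in the Klein model are ideal, so $I$ is the convex hull of the limit set of $\Xi$. This limit set is therefore not contained in a proper subsphere, and $\Xi$ is Zariski dense. By the two facts quoted above, $T$ and $T'$ have the same color. Since adjacent regions have different colors, it follows that $\alpha T'=T$.
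\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonarith}]
Let $\alpha$ commensurate $\pi_1M$. By Lemma~\ref{lem:regions}, $\alpha U$ is a region of color $W$. Its projection to $W$ lifts to an isometry $\theta$ from $\alpha U$ to a complementary region of $\mathcal H$. The region across $\alpha H_i$ has color $W_i$, so $\theta\alpha H_i\in\Gamma H_i$. In other words, $\theta\alpha\, e_i=\pm v_i$ with $v_i\in\Gamma e_i$.

We have $\langle v_i,v_j\rangle=\pm\langle e_i,e_j\rangle$, so Lemma~\ref{lem:deep}(2) gives $\langle v_i,v_j\rangle=\langle e_i,e_j\rangle\neq0$. Hence the signs in $\theta\alpha\, e_i=\pm v_i$ are all equal, and one of the matrices $\pm\theta\alpha$ lies in $\Gamma$. Since both $\theta\alpha$ and $\Gamma$ preserve the upper sheet, we conclude that $\theta\alpha\in\Gamma$.

In particular, $\alpha U$ and $U$ cover the same piece of $W$. After multiplying $\alpha$ by an element of $\pi_1M$, we may assume that $\alpha U=U$ and repeat the argument with $\theta=1$. Then $\alpha$ lies in the stabilizer of $U$ in $\Gamma$, and hence in $\pi_1M$.

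Thus $\pi_1M$ is its own commensurator. So $M$ is not arithmetic, and by Lemma~\ref{lem:hybridspin} every manifold commensurable with it is orientable and spin. Finally, the proof of Lemma~\ref{lem:regions} also shows that, if two manifolds constructed in this way are commensurable, then a color of one is commensurable with a color of the other. Non-isomorphic fields $k$ therefore give different commensurability classes.
\end{proof}

\end{document}
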